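\documentclass{article}
\usepackage{amsmath,amssymb,esint}
\newtheorem{tm}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}
\newcommand{\re}{{\bf R}}
\newcommand{\Yc}{{\cal Y}}
\newcommand{\Uc}{{\cal U}}
\newcommand{\Rc}{{\cal R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dv}{\mathop{\rm div}}
\newcommand{\jb}[1]{\langle #1\rangle}
\begin{document}
\begin{center}
{\large REGULARITY AND ANALYTICITY IN THE FILTRATION LAW\\ FOR POLYMER FLOW}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small{\bf Abstract.} Bourgeat, Gipouloux and Maru\v{s}i\'c-Paloka showed that the nonlinear Darcy law of a Carreau fluid has a unique weak solution. We prove, in every dimension and for every flow index $1<r<2$, that the pressure belongs to $W^{1,q}$ when the force belongs to $L^q$, $r'\le q<\infty$, and that its gradient is H\"older continuous up to the boundary when the force is. No smallness is assumed. For smooth pores, the Taylor series of the permeability function converges near the origin. In planar and fibrous media, and in general media for $r$ close to $2$, this function is analytic everywhere. The filtration problem then has a classical solution, which depends analytically on the force.}

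\section{Introduction}
Polymer melts and solutions become less viscous when they are sheared. A common model is Carreau's law
$$\eta(t)=(\eta_0-\eta_\infty)(1+\lambda t^2)^{r/2-1}+\eta_\infty,\qquad 1<r<2,\quad \eta_0>\eta_\infty\ge0,\quad\lambda>0,$$
where $t=|e(u)|$ and $e(u)=\frac12(\nabla u+\nabla u^t)$. Bourgeat and Mikeli\'c \cite{BM} found the two-scale limit of such a flow in a periodic porous medium. Bourgeat, Gipouloux and Maru\v{s}i\'c-Paloka \cite{BGM} separated the scales by means of the auxiliary problem
\begin{equation}\label{cell}
-\dv\{\eta(|e(w_\xi)|)e(w_\xi)\}+\nabla\pi_\xi=\xi,\quad \dv w_\xi=0\ \mbox{ in }\Yc,\qquad w_\xi=0\ \mbox{ on }S,
\end{equation}
and of the permeability function $\Uc(\xi)=\int_\Yc w_\xi$. Here the fluid part $\Yc$ is an open subset of the torus ${\bf T}^n$, $n\ge2$. We assume that its boundary $S$ is nonempty and Lipschitz, and that its periodic lift to $\re^n$ is connected. In a bounded domain $\Omega$ the macroscopic pressure solves
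\begin{equation}\label{macro}
\dv\Uc(f-\nabla p^0)=0\ \mbox{ in }\Omega,\qquad {\bf n}\cdot\Uc(f-\nabla p^0)=0\ \mbox{ on }\partial\Omega .
\end{equation}

The main theorem of \cite{BGM} gives a unique $p^0\in W^{1,r'}(\Omega)/\re$ for each $f\in L^{r'}(\Omega)^n$. That paper also computes the first Taylor coefficients of $\Uc$ at $0$, and shows that the cubic truncation defines a well posed law. Douanla, Fotso Tachago and Woukeng \cite{DFW} recently treated stresses of Orlicz growth with wall slip. They obtain a continuous, strictly monotone permeability and a pressure in the energy space. The Newton scheme of \cite{ABS}, on the other hand, relies on differentiating the permeability function. We know of no earlier regularity theory for (\ref{macro}). There are two difficulties.
\begin{enumerate}
\item For $\eta_\infty=0$, the available bounds are $c\le\nabla\Uc(\xi)\le C(1+|\xi|)^{r'-2}$. Their ratio grows like an arbitrarily large power as $r\to1$, so the theory of the $r'$-Laplacian does not apply. A similar difficulty occurs for homogenized $p$-Laplace operators \cite{CG}. Koch and Sch\"affner \cite{KS} overcame it in that setting, proving local $L^q$ gradient estimates and, in the nondegenerate case, large-scale Lipschitz estimates. Theirs is the closest work to Section \ref{sec:macro}. We use the inequality (\ref{U3}) below, which follows from (\ref{cell}), and obtain estimates up to the impermeable boundary.
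\item To show that $\Uc$ is smooth we need pointwise bounds for (\ref{cell}), up to $S$ and for large $\xi$. Kaplick\'y, M\'alek and Star\'a \cite{KMS} constructed planar flows, with convection, that are $C^{1,\alpha}$ up to the wall for $r>3/2$. We give a direct proof of the bounds we need, which in the plane covers all $1<r<2$.
\end{enumerate}
Section \ref{sec:car} treats Carreau's law and Section \ref{sec:pow} the power law.

\section{The Carreau filtration problem}\label{sec:car}
\subsection{Statement of the main results}
Put $s=r$ if $\eta_\infty=0$ and $s=2$ if $\eta_\infty>0$, and let $m=s/(s-1)\ge2$. Pressures have mean value zero, and $0<\beta<1$.

\begin{tm}\label{t1}
Let $n\ge2$, $1<r<2$, $\eta_\infty\ge0$, and let $\Omega$ be of class $C^1$.
\begin{enumerate}
\item[(i)] If $f\in L^q(\Omega)^n$ with $m\le q<\infty$, then (\ref{macro}) has a unique weak solution $p^0\in W^{1,m}(\Omega)$. It belongs to $W^{1,q}(\Omega)$, and
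$$|\nabla p^0|_{L^q(\Omega)}\le C_q\,(1+|f|_{L^q(\Omega)}).$$
\item[(ii)] If $\Omega$ is of class $C^{1,\beta}$ and $f\in C^{0,\beta}(\overline\Omega)^n$, then $p^0\in C^{1,\gamma}(\overline\Omega)$ for some $\gamma>0$ depending on the data.
\end{enumerate}
\end{tm}
The exponent in (i) is optimal, since $\nabla p^0=f$ whenever $f$ is a gradient. The case $q=r'$ is the statement of \cite[Theorem 1]{BGM}. For $\eta_\infty>0$ the function $\Uc$ grows only linearly (Lemma \ref{l1}), so even that case needs more than monotonicity.

We call the medium {\em fibrous} if $\Yc=\Yc'\times{\bf T}^{n-2}$ with $\Yc'\subset{\bf T}^2$. This includes every planar medium. The direction of $\xi\in\re^n$ is not restricted.

\begin{tm}\label{t2}
There is a number $r_n<2$, depending only on $n$, with the following property. Let $S$ be of class $C^\infty$. Then:
\begin{enumerate}
\item[(i)] The Taylor series of $\Uc$ at $0$ converges to $\Uc$ in a neighbourhood of $0$.
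\item[(ii)] If the medium is fibrous and $1<r<2$, or if the medium is arbitrary and $r_n<r<2$, then $\Uc$ is a real analytic diffeomorphism of $\re^n$.
\item[(iii)] If $\eta_\infty>0$, then $\nabla\Uc$ is H\"older continuous on $\re^n$, for all $1<r<2$.
\end{enumerate}
\end{tm}

\begin{tm}\label{t3}
Let $S$ be of class $C^\infty$, let $\Omega$ be of class $C^{k+1,\beta}$ with $k\ge1$, and let $f\in C^{k,\beta}(\overline\Omega)^n$.
\begin{enumerate}
\item[(i)] For $f$ small in $C^{k,\beta}$, the pressure $p^0$ is the sum of a power series in $f$ converging in $C^{k+1,\beta}(\overline\Omega)$. If $q^0$ is the pressure given by the cubic Taylor polynomial of $\Uc$, then $|p^0-q^0|_{C^{k+1,\beta}}\le C|f|^5_{C^{k,\beta}}$.
\item[(ii)] In the cases of Theorem \ref{t2}(ii), $p^0\in C^{k+1,\beta}(\overline\Omega)$ for every $f$, and $f\mapsto p^0$ is real analytic from $C^{k,\beta}$ to $C^{k+1,\beta}$.
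\item[(iii)] If $\eta_\infty>0$, then for every $f$ and all $1<r<2$ the solution is classical: $p^0\in C^{2,\gamma}(\overline\Omega)$ for some $\gamma>0$.
\end{enumerate}
\end{tm}

\begin{rem}\rm
The number $r_n$ is not explicit. For non-fibrous media with $r\le r_n$, we do not know whether $\Uc$ is analytic for large $\xi$. If moreover $\eta_\infty=0$, Theorem \ref{t1} is all that we prove for large forces. By Lemma \ref{l2}, an a priori $C^{1,1/2}$ bound for (\ref{cell}) would remove these restrictions.
\end{rem}

\subsection{Study of the permeability function}
After rescaling $w_\xi$ and $\xi$, we may take $\eta_0=\lambda=1$. We write $\jb{a}=(1+|a|^2)^{1/2}$, and $T(E)=\eta(|E|)E$ for symmetric matrices $E$. The viscosity $\eta(t)$ is comparable to $\jb t^{s-2}$, and
\begin{equation}\label{eta}
\jb t^{-1}\le\eta(t)\le1,\qquad r-2\le\frac{t\eta'(t)}{\eta(t)}\le0,\qquad (r-1)\eta(|E|)\le T'(E)\le\eta(|E|).
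\end{equation}
Integration along a segment gives the usual inequalities
\begin{equation}\label{mon}
\begin{gathered}
(T(E)-T(E'))\cdot(E-E')\ge c\,\omega|E-E'|^2,\qquad |T(E)-T(E')|\le C\omega|E-E'|,\\
\omega=(1+|E|+|E'|)^{s-2}.
\end{gathered}
\end{equation}
Let $W$ be the space of solenoidal fields in $W^{1,s}(\Yc)^n$ that vanish on $S$. The solution $w_\xi$ is the unique maximizer in
$$\Phi(\xi)=\max_{\phi\in W}\int_\Yc\Big\{\xi\cdot\phi-\int_0^{|e(\phi)|}t\eta(t)\,dt\Big\}.$$
Thus $\Phi$ is convex and even, $\Phi(0)=0$, and $\Uc(\xi)\in\partial\Phi(\xi)$. Testing (\ref{cell}) by $w_\xi$ and using Korn's inequality, we get
\begin{equation}\label{en}
\int_\Yc\jb{\nabla w_\xi}^s\le C\jb\xi^m .
\end{equation}

\begin{lm}\label{l1}
We have $\Uc=\nabla\Phi$, and $1+\Phi(\xi)$ is comparable to $\jb\xi^m$. Moreover,
\begin{gather}
|\Uc(\xi)-\Uc(\zeta)|\le C(1+|\xi|+|\zeta|)^{m-2}|\xi-\zeta|,\label{U1}\\
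(\Uc(\xi)-\Uc(\zeta))\cdot(\xi-\zeta)\ge c\,(|\xi-\zeta|^2+|\xi-\zeta|^m),\label{U2}\\
(\Uc(\xi)\cdot\zeta)^2\le C\jb\xi^m\;\nabla\Uc(\xi)\zeta\cdot\zeta\quad\mbox{for a.e. $\xi$ and all $\zeta$.}\label{U3}
\end{gather}
\end{lm}
{\bf Proof.} Let $E=e(w_\xi)$ and $E'=e(w_\zeta)$, and let $J$ be the left side of (\ref{U2}). By (\ref{cell}) and (\ref{mon}), $J\ge c\int\omega|E-E'|^2$. H\"older's inequality and (\ref{en}) give
$$|E-E'|_{L^s}^2\le CJ\,(1+|\xi|+|\zeta|)^{m-2}.$$
Since $J\le|\xi-\zeta|\,|\Uc(\xi)-\Uc(\zeta)|$ and $|\Uc(\xi)-\Uc(\zeta)|\le C|E-E'|_{L^s}$, we obtain (\ref{U1}). In particular $\Uc$ is continuous, so $\Uc=\nabla\Phi$.

By connectedness, $\Yc$ contains a closed curve whose lift joins a point $y$ to $y+{\bf e}_j$. Mollifying its tangent measure gives a solenoidal $\phi^j\in C_c^\infty(\Yc)^n$ with $\int\phi^j={\bf e}_j$. Testing by these fields shows that $|\xi-\zeta|\le C|T(E)-T(E')|_{L^1}$. As $\omega\le1$ and $\omega^{m-1}|E-E'|^{m-2}\le1$, we have
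$$|T(E)-T(E')|^2+|T(E)-T(E')|^m\le C\omega|E-E'|^2 .$$
This proves (\ref{U2}). The growth of $\Phi$ follows from (\ref{U1}) and (\ref{U2}).

Finally, testing both equations by $w_\xi$ gives
$$(\Uc(\xi)\cdot(\xi-\zeta))^2=\Big(\int(T(E)-T(E'))\cdot E\Big)^2\le CJ\int\omega|E|^2\le CJ\jb\xi^m .$$
Letting $\zeta\to\xi$ at a point of differentiability yields (\ref{U3}). $\clubsuit$

\subsection{Analyticity of the permeability function}
In this subsection $S$ is smooth. We use the Schauder theory of Stokes systems \cite{ADN,GM}. If the tensor $B\in C^{0,1/2}$ is uniformly positive on symmetric matrices, then the problem
$$-B_{ijkl}\,\partial_je(v)_{kl}+\partial_iq=g_i,\qquad\dv v=0,\qquad v|_S=0$$
is elliptic and satisfies the complementing condition. It therefore has local and global estimates for $(v,q)$ in $C^{2,1/2}\times C^{1,1/2}$, and higher regularity for smoother data.

Let $\Rc$ be the set of $\xi$ for which $(w_\xi,\pi_\xi)\in C^{2,1/2}(\overline\Yc)^n\times C^{1,1/2}(\overline\Yc)$. For such $\xi$ the solution is $C^\infty$, by bootstrapping.

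\begin{lm}\label{l2}
The set $\Rc$ is open, it contains $0$, and $\Uc$ is analytic on $\Rc$. If $|w_\xi|_{C^{1,1/2}}$ is bounded on bounded subsets of $\Rc$, then $\Rc=\re^n$.
\end{lm}
{\bf Proof.} Clearly $0\in\Rc$. The map $(w,\pi)\mapsto-\dv T(e(w))+\nabla\pi$ is analytic from $(W\cap C^{2,1/2})\times(C^{1,1/2}/\re)$ to $C^{0,1/2}$, because $T$ is real analytic. Its derivative is
$$(v,q)\mapsto-\dv\{T'(e(w))e(v)\}+\nabla q.$$
This operator is injective by (\ref{eta}), and so are its convex combinations with the Stokes operator. By the Schauder estimate and the method of continuity, it is an isomorphism. The analytic inverse function theorem and uniqueness in (\ref{cell}) give the first assertion.

A bound in $C^{1,1/2}$ controls the coefficient $T'(e(w_\xi))$ in $C^{0,1/2}$, and its ellipticity. Hence it controls $(w_\xi,\pi_\xi)$ in $C^{2,1/2}\times C^{1,1/2}$. By Arzel\`a--Ascoli, $\Rc$ is then also closed. $\clubsuit$

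\medskip
In a fibrous medium, uniqueness implies that $w_\xi$ and $\pi_\xi$ depend only on $(y_1,y_2)$. In the next two statements, integrals are taken over $\Yc'$ and its boundary, still denoted by $S$. We write
$$u=w_\xi,\quad \pi=\pi_\xi,\quad D=e(u),\quad\mu=\eta(|D|),\quad T=T(D),\quad\sigma=T-\pi I,$$
so that $\dv\sigma=-\xi$.

\begin{lm}\label{l3}
In a fibrous medium, $\int\mu|\nabla D|^2$ is bounded on bounded subsets of $\Rc$.
\end{lm}
{\bf Proof.} By (\ref{en}) and Ne\v{c}as' inequality, $|u|_{W^{1,s}}+|\sigma|_{L^m}\le C$. Extend the outer normal to a collar of $S$ by $\nu=-\nabla\,{\rm dist}(\cdot,S)$, and let $\tau=\nu^\perp$ be the planar tangent. Cutting off the stream function of $\tau$ gives a smooth solenoidal planar field $X$ on $\overline{\Yc'}$, equal to $\tau$ in a smaller collar. The derivative $\partial=X\cdot\nabla$ can be integrated by parts without boundary terms.

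{\em Step 1: tangential derivatives} (compare \cite{BR}). The operator ${\cal L}\phi=\partial\phi-(\phi\cdot\nabla)X$ preserves smooth solenoidal fields that vanish on $S$. Also $e({\cal L}\phi)=\partial e(\phi)+P\phi$, where $P$ is a first order operator with smooth coefficients. For $v={\cal L}u$, this gives
$$|e({\cal L}v)-\partial^2D|=|\partial Pu+Pv|\le C(|\nabla v|+|v|+|\nabla u|+|u|).$$
Test (\ref{cell}) by ${\cal L}v$, and then use Korn's and H\"older's inequalities:
$$\int\partial T\cdot\partial D\le C(1+|v|_{W^{1,s}})\le C(1+|\partial D|_{L^s})\le C+C\Big(\int\mu|\partial D|^2\Big)^{1/2}.$$
By (\ref{eta}), we conclude that
\begin{equation}\label{tan}
\int\mu^{-1}|\partial T|^2\le\int\mu|\partial D|^2\le C .
\end{equation}

{\em Step 2: the traction.} Let $\varrho$ be a Muckenhoupt $A_2$ weight. If $\nabla g=\dv G$ and $\int g=0$, then $\int\varrho g^2\le C\int\varrho|G|^2$, with $C$ controlled by the $A_2$ constant. This is the dual form of the weighted solvability of the divergence equation \cite[Theorem 5.2]{DRS}, applied on finitely many Lipschitz patches of $\Yc'$.

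We have $\int\partial\pi=0$ and $(\dv\partial\sigma)_i=\partial_k(\sigma_{ij}\partial_jX_k)$. Therefore
$$\int\varrho|\partial\sigma|^2\le C\int\varrho(|\partial T|^2+|\sigma|^2).$$
Let $b=\chi\sigma\nu$, where $\chi$ is a cutoff supported in the smaller collar and equal to $1$ on $S$. In that collar $(\partial_\nu\sigma)\nu=-\xi-(\partial\sigma)\tau$. Hence
\begin{equation}\label{trac}
\int\varrho(|\nabla b|^2+|b|^2)\le C\int\varrho(1+|\partial T|^2+|\sigma|^2).
\end{equation}
The choice $\varrho=1$ bounds $a=b-(b\cdot\nu)\nu$ in $H^1$. Extend $a$ to $H^1({\bf T}^2)$, and from now on take $\varrho=\jb a^{m-2}$.

Let $a_B$ be the mean of $a$ on a disc $B$ of radius at most $1$. The planar Sobolev--Poincar\'e inequality gives $\fint_B|a-a_B|^q\le C_q$ for every finite $q$. Since $\jb a^{\pm1}\le\sqrt2\,\jb{a_B}^{\pm1}\jb{a-a_B}$, the periodic weight $\varrho$ has a bounded $A_2$ constant. On $\Yc'$ we have $|a|\le|T|$, so $\varrho\le C\mu^{-1}$ and $\varrho\jb\sigma^2\le C\jb\sigma^m$. By (\ref{tan}), both sides of (\ref{trac}) are bounded for this weight too.

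{\em Step 3: all derivatives.} Put $d=\dv D=\frac12\Delta u$. Then $\dv d=0$ and $\Delta D=2e(d)$, so $T\cdot\Delta D=2\dv(\sigma d)+2\xi\cdot d$. It follows that
\begin{equation}\label{id}
\int\nabla T\cdot\nabla D=\int_S\{T\cdot\partial_\nu D-2\sigma\nu\cdot d-2\xi\cdot D\nu\}.
\end{equation}
On $S$ let $z=\frac12\partial_\nu u$. The no-slip condition and incompressibility give
$$z\cdot\nu=0,\quad D=z\otimes\nu+\nu\otimes z,\quad a=\eta(\sqrt2|z|)z,\quad\sigma\nu=a-\pi\nu .$$
The planar vorticity equals $2z\cdot\tau$ on $S$, and hence $d\cdot\nu=-\partial(z\cdot\tau)$. Since $d=(\partial_\nu D)\nu+(\partial D)\tau$, the boundary integrand in (\ref{id}) equals
$$-2a\cdot(\partial D)\tau-2\xi\cdot z+2(b\cdot\nu)\,\partial(z\cdot\tau).$$
Inverting the relation between $a$ and $z$ gives $z=\Psi(a)$, where $\Psi(0)=0$ and $|\nabla\Psi(a)|\le C\jb a^{m-2}$. Because $a\cdot\nu=\tau\cdot\nu=0$, the derivatives of $z$ drop out of the first term, and $|a\cdot(\partial D)\tau|\le C|a||z|$. The first two terms thus contribute at most $C\int_S\jb a^m$, which is bounded by the trace theorem. By Stokes' formula, the last term contributes at most
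$$2\int\big|\det\big(\nabla(b\cdot\nu),\nabla(\Psi(a)\cdot\tau)\big)\big|\le C\int\varrho(|\nabla b|^2+|b|^2)\le C.$$
Since $\nabla T\cdot\nabla D\ge(r-1)\mu|\nabla D|^2$, the lemma follows. $\clubsuit$

\begin{prop}\label{p1}
In a fibrous medium, $\Rc=\re^n$ for all $1<r<2$.
\end{prop}
{\bf Proof.} It suffices to bound $L=\max|\nabla D|/\jb D$ on bounded subsets of $\Rc$. Indeed, $\log\jb D$ is then uniformly Lipschitz, so (\ref{en}) bounds $D$ and $\nabla D$. As $|\nabla^2u|\le C|\nabla D|$, Lemma \ref{l2} applies.

Suppose that $L\to\infty$ along a bounded sequence in $\Rc$. Let $y_0$ be a maximum point, let $M=\jb{D(y_0)}$, and put
$$\tilde u(x)=\frac LM\,u(y_0+x/L),\qquad\tilde\mu(x)=\frac{\mu(y_0+x/L)}{\mu(y_0)},\qquad\tilde D=e(\tilde u),\qquad\tilde T=\tilde\mu\tilde D .$$
Then $|\nabla\tilde D(0)|=1$. The rescaled force $\xi/(LM\mu(y_0))$ tends to $0$ by (\ref{eta}). Along a subsequence, the domains converge to a set $H$ which is the plane or a half-plane.

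In every direction we have
\begin{equation}\label{log}
|\partial_j\log\mu|\le|\partial_j\log\jb D|\le|\partial_jD|/\jb D\le L.
\end{equation}
Hence $\tilde\mu^{\pm1}$, $\tilde D$ and $\nabla^2\tilde u$ are locally bounded. The rescaled coefficients $T'(D)/\mu(y_0)$ are locally uniformly elliptic and Lipschitz. If $H$ is a half-plane, the boundary condition bounds $\tilde u$ and $\nabla\tilde u$ locally. Otherwise we achieve this by subtracting a constant vector and a planar rigid rotation. The equation bounds the gradient of the rescaled pressure $\tilde\pi$, which we normalize by $\tilde\pi(0)=0$.

The Schauder estimates now give a limit in $C^2_{loc}$, up to the boundary, which we denote by the same letters. With $\tilde\sigma=\tilde T-\tilde\pi I$, it satisfies
$$\dv\tilde\sigma=0,\quad\dv\tilde u=0,\quad\tilde u|_{\partial H}=0,\quad|\nabla\tilde D(0)|=1,\quad|\nabla\tilde\sigma|\le C\tilde\mu|\nabla\tilde D| .$$
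Dirichlet integrals are scale invariant in the plane, and $\mu\jb D^2\ge1$. So Lemma \ref{l3} and (\ref{log}) give
\begin{equation}\label{fin}
\int_H(\tilde\mu|\nabla\tilde D|^2+|\nabla\log\tilde\mu|^2)<\infty .
\end{equation}

In the half-plane case, choose coordinates so that $H=\{x_2>0\}$. Let $v=\partial_1\tilde u$ and $\Gamma_R=H\cap\partial B_R$. Testing $\dv\partial_1\tilde\sigma=0$ by $v-v_R$, we find
$$(r-1)\int_{H\cap B_R}\tilde\mu|\partial_1\tilde D|^2\le\int_{\Gamma_R}|\partial_1\tilde\sigma|\,|v-v_R|\le C\int_{\Gamma_R}\tilde\mu|\nabla\tilde D|\int_{\Gamma_R}|\nabla\tilde D| .$$
Here $v_R=0$ for the half-plane, and $v_R$ is the mean of $v$ on $\Gamma_R$ for the plane. By (\ref{fin}), there are radii $R\to\infty$ along which
$$R\int_{\Gamma_R}(\tilde\mu|\nabla\tilde D|^2+|\nabla\log\tilde\mu|^2)\to0.$$
On these arcs the oscillation of $\log\tilde\mu$ tends to $0$. The product above is therefore at most $CR\int_{\Gamma_R}\tilde\mu|\nabla\tilde D|^2$, which tends to $0$. Thus $\tilde D$ is independent of $x_1$, and by (\ref{log}) so is $\tilde\mu$. Now (\ref{fin}) forces $\nabla\tilde D\equiv0$, a contradiction. $\clubsuit$

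\begin{prop}\label{p2}
There is $r_n<2$ such that $\Rc=\re^n$ whenever $r_n<r<2$.
\end{prop}
{\bf Proof.} We use Simon's scaling method \cite{Si}. If the claim fails, Lemma \ref{l2} gives a sequence of media and viscosities with $r\to2$, each having smooth solutions $u$ with bounded $\xi$ and arbitrarily large seminorm $\Lambda=[\nabla u]_{C^{0,1/2}}$. Choose points $y,y'$ with
$$|\nabla u(y)-\nabla u(y')|\ge h/2,\qquad\rho=|y-y'|,\qquad h=\Lambda\rho^{1/2}.$$
For a fixed medium and viscosity, interpolation with (\ref{en}) gives $|\nabla u|_{L^\infty}/\Lambda\to0$ as $\Lambda\to\infty$. Hence also $\rho\to0$. We can therefore select one solution in each medium so that $\Lambda\ge1$ and
\begin{equation}\label{sel}
(1+\kappa+|\xi|)\,(\rho^{1/2}+|\nabla u|_{L^\infty}/\Lambda)\to0,
\end{equation}
where $1/\kappa$ is the width of a tubular neighbourhood of $S$.

Pass to a subsequence. If ${\rm dist}(y,S)/\rho\to\infty$, let $y_0=y$. If this ratio is bounded, let $y_0$ be the point of $S$ nearest to $y$. Put $E=e(u)(y_0)$ and
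$$\tilde u(x)=\frac{u(y_0+\rho x)-u(y_0)-\rho\nabla u(y_0)x}{\rho h},\qquad\tilde T(B)=\frac{T(E+hB)-T(E)}{h\,\eta(|E|+h)} .$$
Then $[\nabla\tilde u]_{C^{0,1/2}}\le1$, and $\tilde u$ and $\nabla\tilde u$ vanish at $0$. The field $\tilde u$ solves the system with stress $\tilde T$ and a force of size at most $C\rho^{1/2}|\xi|$, by (\ref{eta}). If $y_0\in S$, then $\nabla u(y_0)$ annihilates tangent vectors. In that case $|\tilde u(x)|\le C\kappa\rho|x|^2|\nabla u|_{L^\infty}/h$ on the rescaled wall. Both bounds tend to $0$ by (\ref{sel}).

Moreover $\tilde T(B)\to B$ locally uniformly. Indeed, by (\ref{eta}) the ratio $\eta(\theta t)/\eta(t)$ lies between $1$ and $\theta^{r-2}$. If $|E|/h$ stays bounded, it follows that $T(hB)/(h\eta(|E|+h))\to B$ locally uniformly, which suffices. If $|E|/h\to\infty$, we use $|T'-\eta I|\le(2-r)\eta$ to get $T'(E+hB)/\eta(|E|+h)\to I$ locally uniformly, which also suffices.

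A subsequence of $\tilde u$ thus converges in $C^1_{loc}$ to a solution of the homogeneous Stokes system, either in $\re^n$ or in a half-space with zero boundary values. The gradient of the limit is not constant, and it is bounded by $|x|^{1/2}$. The local Stokes estimate
$$\sup_{B_R}|\nabla^2\tilde u|\le CR^{-1}\sup_{B_{2R}}|\nabla\tilde u|$$
gives a contradiction as $R\to\infty$. $\clubsuit$

\medskip\noindent
{\bf Proof of Theorem \ref{t2}.} Part (i) is contained in Lemma \ref{l2}. Part (ii) follows from Propositions \ref{p1} and \ref{p2}, since by (\ref{U2}) the map $\Uc$ is bijective and $\nabla\Uc\ge c$.

For (iii) we linearize with the help of Meyers' estimate, as is done for scalar equations in \cite{AFK}. When $\eta_\infty>0$, the difference $w_{\xi+\zeta}-w_\xi$ solves a linear Stokes system with force $\zeta$ and uniformly bounded, uniformly positive measurable coefficients. Meyers' estimate for such systems \cite{GM} gives $q\in(2,3]$ such that $|e(w_{\xi+\zeta}-w_\xi)|_{L^q}\le C|\zeta|$.

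Let $v_\zeta\in W$ solve the linear system with coefficient $T'(e(w_\xi))$ and force $\zeta$. We have
$$|T(E+B)-T(E)-T'(E)B|\le C\min(|B|,|B|^2)\le C|B|^{q/2}.$$
The energy estimate then gives $|w_{\xi+\zeta}-w_\xi-v_\zeta|_{H^1}\le C|\zeta|^{q/2}$. So $\Uc$ has a first order expansion with remainder $C|\zeta|^{q/2}$, uniformly in $\xi$. Hence $\nabla\Uc$ is H\"older continuous with exponent $q/2-1$. $\clubsuit$

\subsection{Proofs of the existence and regularity theorems}\label{sec:macro}
For Theorem \ref{t1} we use no property of $\Uc$ beyond Lemma \ref{l1}. We begin with a flat boundary and no force.

Let $H$ be $\re^n$ or an open half-space, let $x_0\in\overline H$, and put $Q_\rho=H\cap B_\rho(x_0)$. Let $V_\rho$ be the closure in $W^{1,m}(Q_\rho)$ of the restrictions of $C_c^\infty(B_\rho(x_0))$.

\begin{lm}\label{l4}
Suppose that $h\in W^{1,m}(Q_\rho)$ satisfies
\begin{equation}\label{frozen}
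\int_{Q_\rho}\Uc(\nabla h)\cdot\nabla\phi=0\quad\mbox{for all }\phi\in V_\rho .
\end{equation}
Put $Z=1+\Phi(\nabla h)$ and $\bar Z=\fint_{Q_\rho}Z$. Then, for $1\le q<\infty$ and $k\ge0$,
\begin{gather}
\Big(\fint_{Q_{2\rho/3}}Z^q\Big)^{1/q}\le C_q\bar Z,\label{Za}\\
\sup_{Q_{\rho/4}}(Z-k)_+\le C\bar Z^N\fint_{Q_\rho}(Z-k)_+ .\label{Zb}
\end{gather}
The constants $C_q$, $C$ and $N$ do not depend on $h$, $k$, $\rho$, $x_0$ or $H$.
\end{lm}
{\bf Proof.} By scaling we take $\rho=1$. We may also assume that $\Phi$ is smooth and that $h$ is smooth in $\overline H\cap B_1(x_0)$. To see this, let $\Phi_\ep$ be the sum of $\ep\jb\xi^m$ and an even mollification of $\Phi$ at scale $\ep$. The estimates of Lemma \ref{l1} hold uniformly for $\Phi_\ep$; for (\ref{U3}), use Jensen's inequality. The Hessian of $\Phi_\ep$ is comparable to $\jb\xi^{m-2}I$, with constants depending on $\ep$. So the corresponding solution $h_\ep\in h+V_1$ is smooth up to the flat boundary \cite{LU,Li}. Since $|\nabla\Phi_\ep-\Uc|\le C\ep\jb\xi^{m-1}$, (\ref{U2}) gives $h_\ep\to h$ in $W^{1,m}$. Both (\ref{Za}) and (\ref{Zb}) pass to this limit.

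Let $v=\Uc(\nabla h)$ and $A=\nabla\Uc(\nabla h)$, so that $c\le A\le CZ^{1-2/m}$. We have $A\nabla Z=(v\cdot\nabla)v$ and $\dv v=0$. Therefore
$$\dv(A\nabla Z)={\rm tr}\big((A\nabla^2h)^2\big)=|A^{1/2}\,\nabla^2h\,A^{1/2}|^2\ge0 .$$
This is the computation behind the anisotropic Reilly identity; see \cite{ACCFM}. On $\partial H$ the field $v$ is tangential, so $A\nabla Z\cdot{\bf n}=(v\cdot\nabla)(v\cdot{\bf n})=0$.

Let $g=(Z-k)_+$, $t\ge1$ and $\chi\in C_c^1(B_1(x_0))$. Testing the inequality by $\chi^2g^{2t-1}$ gives
\begin{equation}\label{cac}
\int A\nabla(\chi g^t)\cdot\nabla(\chi g^t)\le C\int Z^{1-2/m}g^{2t}|\nabla\chi|^2,
\end{equation}
with $C$ independent of $t$.

Subtract from $h$ its mean value. De Giorgi's local bound \cite{LU} requires only $\Uc(\xi)\cdot\xi\ge c|\xi|^m$ and $|\Uc(\xi)|\le C\jb\xi^{m-1}$, and these conditions survive even reflection of $h$. Together with Poincar\'e's inequality, it gives $|h|\le C\bar Z^{1/m}$ on $Q_{3/4}$.

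We use this bound to gain integrability, a device familiar from problems with nonstandard growth \cite{Ch}. Let $q=2t+1\ge3$, let $\chi$ be supported in $B_{3/4}(x_0)$, and test (\ref{frozen}) by $h\chi^2Z^{2t}$. By (\ref{U3}), and (\ref{cac}) with $k=0$,
\begin{align*}
\int\chi^2Z^{2t}\,v\cdot\nabla h&=-2\int h\,\chi Z^t\;v\cdot\nabla(\chi Z^t)\\
&\le C\bar Z^{1/m}\Big(\int\chi^2Z^q\Big)^{1/2}\Big(\int|\nabla\chi|^2Z^{q-2/m}\Big)^{1/2}.
\end{align*}
Since $1\le Z\le C(1+v\cdot\nabla h)$ and $m\ge2$, it follows that
$$\int\chi^2Z^q\le C\bar Z^{2/m}\int(\chi^2+|\nabla\chi|^2)Z^{q-2/m}.$$
Take $\chi=\psi^{qm/2}$, where $\psi$ is a cutoff equal to $1$ on $B_{2/3}(x_0)$. Then
$$\int(\psi^mZ)^q\le C_q\bar Z^{2/m}\int(\psi^mZ)^{q-2/m},$$
and H\"older's inequality proves (\ref{Za}).

For (\ref{Zb}) we use Moser's iteration with an unbounded coefficient, as in \cite{Tr}. Put $\ell=2n/(n-1)$, and fix a finite $\ell^*>\ell$ with $H^1\subset L^{\ell^*}$. Let $1/4\le a<b\le2/3$. From $A\ge c$, (\ref{cac}), and (\ref{Za}) with $q=n$, we get
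$$|g^t|^2_{L^{\ell^*}(Q_a)}\le C\bar Z\,(b-a)^{-2}\,|g^t|^2_{L^\ell(Q_b)} .$$
Iteration with $t=(\ell^*/\ell)^j$ yields $\sup_{Q_a}g\le C(\bar Z(b-a)^{-2})^{N'}|g|_{L^\ell(Q_b)}$, with $N'=N'(n)$. Interpolation and Young's inequality turn this into
$$\sup_{Q_a}g\le\tfrac12\sup_{Q_b}g+C(\bar Z(b-a)^{-2})^{\ell N'}|g|_{L^1(Q_1)}.$$
The usual iteration over radii removes the first term on the right. This proves (\ref{Zb}) with $N=\ell N'$. $\clubsuit$

\medskip
We recall the real variable lemma of Caffarelli and Peral \cite{CP}, in the form given in \cite[Theorem 4.2.6]{Sh}. We state it for the squares of the functions used there.

\begin{lm}\label{l5}
Let $1<a<b$, $0\le F\in L^1(\Omega)$ and $0\le G\in L^a(\Omega)$. Suppose that for every ball $B$ centred in $\overline\Omega$ there are $F_B,R_B\ge0$ with $F\le F_B+R_B$ on $\Omega\cap2B$ and
$$\Big(\fint_{\Omega\cap2B}R_B^b\Big)^{1/b}\le C_0\fint_{\Omega\cap4B}(F+G),\qquad\fint_{\Omega\cap2B}F_B\le\fint_{\Omega\cap4B}(\ep F+G).$$
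If $\ep\le\ep_0(a,b,C_0,\Omega)$, then $|F|_{L^a}\le C(|F|_{L^1}+|G|_{L^a})$.
\end{lm}

\noindent
{\bf Proof of Theorem \ref{t1}.} By Lemma \ref{l1}, the functional $\int_\Omega\Phi(f-\nabla p)$ is strictly convex and coercive on $W^{1,m}(\Omega)/\re$. Its minimizer is the unique weak solution $p^0$, and $|\nabla p^0|_{L^m}\le C(1+|f|_{L^m})$.

{\em Comparison with the flat problem.} Fix a small $\rho_0$ depending on $\Omega$, and let $x_0\in\overline\Omega$. Suppose first that ${\rm dist}(x_0,\partial\Omega)\le\rho_0$. Take coordinates at a nearest boundary point in which $x_0'=0$ and $\Omega$ is locally $\{x_n>\varphi(x')\}$, with $\varphi(0)=0$, $\nabla\varphi(0)=0$ and $|\nabla\varphi|\le1/10$. The map $x\mapsto(x',x_n-\varphi(x'))$ flattens the boundary, preserves volume and fixes $x_0$. If $x_0$ is farther from the boundary, use the identity map and $H=\re^n$.

Let $u$ denote $-p^0$ in the new coordinates. For $\rho\le\rho_0$ it satisfies
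$$\int_{Q_\rho}\Uc(f+J\nabla u)\cdot J\nabla\phi=0\quad\mbox{for all }\phi\in V_\rho,$$
with a matrix $J(x)$ such that $|J-I|\le\theta(\rho)$ on $Q_\rho$. Here $\theta(\rho)\to0$ as $\rho\to0$, uniformly in $x_0$. Let $h\in u+V_\rho$ solve (\ref{frozen}). Testing both equations by $u-h$, and using (\ref{U2}) and then (\ref{U1}), we get
\begin{equation}\label{comp}
\begin{split}
\int_{Q_\rho}|\nabla u-\nabla h|^m&\le C\int_{Q_\rho}|\Uc(\nabla u)-J^t\,\Uc(f+J\nabla u)|^s\\
&\le C\int_{Q_\rho}(\theta(\rho)\jb{\nabla u}+|f|)^s(\jb{\nabla u}+|f|)^{m-s}.
\end{split}
\end{equation}
In particular $\bar Z\le C\fint_{Q_\rho}(\jb{\nabla u}^m+|f|^m)$.

{\em Proof of (i).} Let $q>m$. We apply Lemma \ref{l5} with $a=q/m$, $b=2a$ and
$$F=\jb{\nabla p^0}^m,\qquad G=C_\ep(|f|^m+|F|_{L^1}),\qquad C_\ep\ge1.$$
For a small ball $B=B_t(x_0)$ take $\rho=7t/2$. The preimage of $Q_\rho$ lies in $\Omega\cap4B$, and that of $Q_{2\rho/3}$ contains $\Omega\cap2B$. Put $R_B=CZ$ and $F_B=C|\nabla u-\nabla h|^m$.

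The first hypothesis follows from (\ref{Za}), with $C_0$ independent of $\ep$. The second follows from (\ref{comp}) and Young's inequality, provided that $t\le t_\ep$ is small enough. For $t>t_\ep$ we take $F_B=F$ and $R_B=0$, which is admissible if $C_\ep$ is large. This proves (i).

{\em Proof of (ii).} We first bound $\nabla p^0$ by summing comparison errors over all scales. The idea of doing so despite polynomial losses in the constants is related to \cite{DM}.

Subtracting $f(x_0)$ from $f$ and $f(x_0)\cdot x$ from $p^0$, we may assume that $\theta(\rho)+|f|\le C\rho^\beta$ on $Q_\rho$. Since (i) holds for every finite $q$, we have $\fint_{Q_\rho}\jb{\nabla u}^m\le C_\ep\rho^{-\ep}$ for every $\ep>0$. Put $Z_u=1+\Phi(\nabla u)$. By (\ref{comp}) and H\"older's inequality,
\begin{equation}\label{small}
\bar Z\le C_\ep\rho^{-\ep},\qquad\fint_{Q_\rho}|Z-Z_u|\le C_\ep\rho^{\beta(s-1)-\ep}.
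\end{equation}
Fix $\ep$ so that $\alpha=\beta(s-1)-(N+1)\ep>0$. Let $Z_j$ be the function $Z$ obtained for the radius $\rho_j=4^{-j}\rho_0$, and let $k_j=\sup_{Q_{\rho_{j+1}}}Z_j$. By (\ref{Zb}) with $k=0$, we have $k_0\le C$. By (\ref{Zb}) for $Z_{j+1}$ with $k=k_j$, and (\ref{small}),
$$k_{j+1}\le k_j+C\rho_j^{-N\ep}\fint_{Q_{\rho_{j+1}}}|Z_{j+1}-Z_j|\le k_j+C\rho_j^\alpha .$$
So the $k_j$ are bounded. Then (\ref{small}) gives $\fint_{Q_{\rho_{j+1}}}Z_u\le C$, uniformly in $j$ and $x_0$. By Lebesgue's differentiation theorem, $|f-\nabla p^0|\le M$ almost everywhere, for some $M\ge1$.

Consequently $p^0$ also solves (\ref{macro}) with $\Uc$ replaced by $\tilde\Uc(\xi)=\Uc(\xi)+\nabla(|\xi|-M)_+^m$. By Lemma \ref{l1}, the field ${\cal A}(x,\zeta)=-\tilde\Uc(f(x)-\zeta)$ satisfies
$$c\jb\zeta^{m-2}\le\nabla_\zeta{\cal A}\le C\jb\zeta^{m-2},\qquad|{\cal A}(x,\zeta)-{\cal A}(\bar x,\zeta)|\le C\jb\zeta^{m-1}|x-\bar x|^\beta,$$
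with constants depending on $M$ and $f$. For fields of class $C^1$ in $\zeta$ with these bounds, Lieberman \cite[Theorem 2]{Li} gives a $C^{1,\gamma}(\overline\Omega)$ estimate for bounded solutions of the conormal problem in a $C^{1,\beta}$ domain. We apply it to mollifications of $\tilde\Uc$. The corresponding solutions are uniformly bounded by De Giorgi's estimate, and they converge to $p^0$ by (\ref{U2}). This proves (ii). $\clubsuit$

\medskip\noindent
{\bf Proof of Theorem \ref{t3}.} In cases (ii) and (iii), Theorem \ref{t1} gives $p^0\in C^{1,\gamma}(\overline\Omega)$. By Theorem \ref{t2} and (\ref{U2}), $\nabla\Uc$ is H\"older continuous and uniformly positive on bounded sets. After flattening the boundary, the tangential difference quotients of $p^0$ solve linear conormal problems in divergence form, with uniformly H\"older coefficients and data. Schauder's estimate bounds them in $C^{1,\gamma'}$ for some $\gamma'>0$. In the interior the same holds in all directions, and near the boundary the equation gives the second normal derivative. Thus $p^0\in C^{2,\gamma'}(\overline\Omega)$, which proves (iii). If $\Uc$ is smooth, repeating the argument gives $p^0\in C^{k+1,\beta}(\overline\Omega)$.

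Now consider the map
$$(f,p)\mapsto\big(\dv\Uc(f-\nabla p),\ {\bf n}\cdot\Uc(f-\nabla p)\big)$$
on $C^{k,\beta}\times(C^{k+1,\beta}/\re)$. Its values lie in the space of pairs $(g,g')\in C^{k-1,\beta}(\overline\Omega)\times C^{k,\beta}(\partial\Omega)$ with $\int_\Omega g=\int_{\partial\Omega}g'$. It is analytic everywhere in case (ii), and near $(0,0)$ in general. Its derivative in $p$ is a uniformly elliptic linear conormal problem, and hence an isomorphism. The analytic implicit function theorem and uniqueness give the analytic dependence in (i) and (ii).

The same argument applies near $0$ to the cubic law, whose solution $q^0$ is unique by \cite[Theorem 2]{BGM}. As $\Uc$ is odd, it differs from its cubic Taylor polynomial by terms of degree at least five. The power series of $p^0$ and $q^0$ in $f$ therefore agree up to degree four. $\clubsuit$

\section{The power-law filtration problem}\label{sec:pow}
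For the viscosity $\eta(t)=t^{r-2}$, problem (\ref{macro}) is solved in $W^{1,r'}(\Omega)$ in \cite[Theorem 4]{BGM}. That result also extends to all larger finite exponents.

\begin{tm}
Let $\eta(t)=t^{r-2}$ with $1<r<2$, let $\Omega$ be of class $C^1$, and let $r'\le q<\infty$. For every $f\in L^q(\Omega)^n$, the solution of (\ref{macro}) satisfies
$$|\nabla p^0|_{L^q(\Omega)}\le C_q|f|_{L^q(\Omega)}.$$
\end{tm}
{\bf Proof.} Take $s=r$ and $m=r'$. The inequalities (\ref{mon}) hold with $\omega=(|E|+|E'|)^{r-2}$. The proof of Lemma \ref{l1} is unchanged, except that $\omega\le1$ fails and the quadratic term in (\ref{U2}) is lost. That term was used neither for (\ref{Za}) nor for Theorem \ref{t1}(i). Hence $|\nabla p^0|_{L^q}\le C_q(1+|f|_{L^q})$. The map $f\mapsto p^0$ is homogeneous of degree one, so the additive constant can be removed by scaling. $\clubsuit$

\end{document}
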